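\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,bbm}
\usepackage{enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\ur}{ur}
\DeclareMathOperator{\ord}{ord}

\title{A finiteness theorem for realization spaces of matroids}
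\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, for each $b$, only finitely many complex varieties with first Betti number at most $b$ are components of realization spaces of matroids, with no restriction on the rank or the number of elements. Thus Mn\"ev's universality theorem has no analog over $\CC$ up to isomorphism, or even up to homotopy. For large $b$ the number of such irreducible components lies between $2^{c\sqrt b}$ and $2^{Cb^4}$, and each is defined over a number field of degree at most $12^b$. A version of the theorem holds in every characteristic. We also list all components with $b\le 3$. In particular, the projective line minus four points occurs if and only if the points are harmonic or equianharmonic.
\end{abstract}

\section{Introduction}

The realizations of a matroid $M$ over a field, taken up to projective equivalence, form an affine variety $\cR(M)$. It can be computed from a stratum of the Grassmannian or, as Brandt and Wiebe showed \cite{BW}, from the slack matrix of $M$. A basic problem is to determine which varieties arise in this way. The classical answers say that there is essentially no restriction. Mn\"ev \cite{Mnev} proved that real realization spaces of oriented matroids have all finite homotopy types. Every affine variety over $\QQ$ is birational to some $\cR(M)$ \cite{BS}, and every singularity type over $\ZZ$ appears \cite{Laf,LV}. However, the algebraic statements all allow one to change the given variety, by passing to an open subset and usually also multiplying by an affine space. Exact descriptions of $\cR(M)$ are known for particular matroids and families; see for instance \cite{Baker,BLZ,CL}.

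We show that if the variety may not be changed, then universality is replaced by finiteness: only finitely many complex varieties with a given first Betti number are components of realization spaces. The proof uses two theorems from matroid theory. One is the description of all relations among cross ratios, which goes back to Tutte \cite{Tutte} and is due to Gelfand, Rybnikov and Stone \cite{GRS} and Baker and Lorscheid \cite{BL}. The other is the Confinement Theorem of Pendavingh and van Zwam \cite{PvZ}, which generalizes Whittle's Stabilizer Theorem \cite{Whittle}. We combine them with logarithmic differentiation, a standard device for unit equations over function fields \cite{EZ,Mason}. The result is a parametrization of each component in which the number of variables is at most the Betti number and the equations have degree at most $12$, however large the matroid is.

In Section~\ref{SEC:bg} we set up realization spaces and cross ratios. In Section~\ref{SEC:moving} we show that, in a family of realizations of a 3-connected matroid, the cross ratios that move determine those that do not. Section~\ref{SEC:finite} contains the main result, Theorem~\ref{THM:main}, together with a lower bound showing that the number of irreducible components with first Betti number at most $b$ grows like $2^{b^{\Theta(1)}}$. In Section~\ref{SEC:fields} we derive consequences for realizability over number fields and for lifting from positive characteristic. In Section~\ref{SEC:small} we determine all components with first Betti number at most three. Appendix~\ref{AP:notation} lists the notation.

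%======================================================================
\section{The cross ratios of a matroid}
\label{SEC:bg}

We follow \cite{Oxley} for matroid terminology. Throughout, $\kk$ is an algebraically closed field, and varieties are reduced but may be reducible. By a \emph{component} we mean either a connected component or an irreducible component. All constants implied by $O(\cdot)$ are absolute.

Let $M$ be a matroid of rank $d+1$. Two realizations of $M$ are \emph{projectively equivalent} if they differ by row operations and column scalings. Fix a basis $B$. Every realization can be brought to the form $[\,I\mid A\,]$, with the identity matrix in the columns $B$, and the support of $A$ is a bipartite graph that depends only on $M$ and $B$. Fix a maximal spanning forest of this graph. Each equivalence class contains exactly one matrix $[\,I\mid A\,]$ with ones on the forest \cite[\S6.4]{Oxley}, which we call \emph{normalized}.

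\begin{definition}\label{DEFN:R}
The \emph{realization space} $\cR(M)=\cR_\kk(M)$ is the variety of normalized matrices over $\kk$ that realize $M$.
\end{definition}

\begin{remark}
Normalizing a matrix only requires division by minors that do not vanish, so $\cR(M)$ is independent of the choices made. For simple $M$ it is isomorphic to the scaled slack variety of \cite[\S5.1]{BW}, taken with all variables nonzero. Indeed, a slack matrix can be filled with maximal minors of $[\,I\mid A\,]$. Conversely, the columns of a slack matrix indexed by the hyperplanes spanned by the sets $B\setminus e$ form the transpose of a realization. After rescaling, these are mutually inverse regular maps.
\end{remark}

Let $\Omega$ be the set of tuples $\omega=(J;e_1,e_2,e_3,e_4)$ such that $|J|=d-1$ and all six sets $J\cup\{e_i,e_j\}$ are bases. Write $p$ for the Pl\"ucker coordinates of a realization.

\begin{definition}\label{DEFN:cr}
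The \emph{cross ratio} of $\omega\in\Omega$ is the regular function
\[
u_\omega=[e_1e_2|e_3e_4]_J=\frac{p_{Je_1e_3}\,p_{Je_2e_4}}{p_{Je_1e_4}\,p_{Je_2e_3}}
\]
on $\cR(M)$. A \emph{five-point minor} of $M$ is a minor isomorphic to $U_{2,5}$ or $U_{3,5}$.
\end{definition}

A cross ratio $u$ never takes the values $0$ and $1$, and reordering the $e_i$ shows that $1-u$ and $1/u$ are cross ratios too. The cross ratios of a minor are among those of $M$, and dual realizations have the same cross ratios. Five distinct points on a line satisfy
\begin{equation}\label{EQ:tip}
[12|34]=[12|35]\,[12|54].
\end{equation}
The next theorem says that there are essentially no other relations.

\begin{theorem}[\cite{GRS}, {\cite[Theorem A and \S4]{BL}}]\label{THM:presentation}
Over any field, the entries of a normalized realization of $M$ are zero or, up to sign, fixed Laurent monomials in its cross ratios. The cross ratios embed $\cR_\kk(M)$ as the closed subvariety of $(\kk^*)^\Omega$ cut out by a list $\cE_M$ of equations of the forms
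\begin{equation}\label{EQ:shapes}
u=u',\qquad uu'=1,\qquad u+u'=1,\qquad uu'u''=1.
\end{equation}
The list depends only on $M$. An equation of the last form involves three cross ratios of one five-point minor, and it holds for every realization of that minor. The only exception is that $\cR_\kk(M)$ is empty if $\operatorname{char}\kk\ne2$ and $M$ has the Fano matroid or its dual as a minor.
\end{theorem}

To obtain this form from the presentation in \cite{BL}, set the degenerate cross ratios equal to $1$. The relation with product $-1$ in that presentation follows from the others over a field.

\begin{example}\label{EG:basic}
The space $\cR(U_{2,4})$ is $\PP^1\setminus\{0,1,\infty\}$. The space $\cR(U_{2,5})$ is the surface of quintuples of distinct points $(0,1,\infty,\mu,t)$. It carries $30$ distinct cross ratios, six for each set of four points.
\end{example}

The following construction gives a supply of curves.

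\begin{lemma}\label{LEM:freepoint}
Let $M_0$ be a connected matroid, and take a realization which is an isolated point of $\cR(M_0)$. Let $L$ be the line through two of its points, and let $S$ be the set of points where $L$ meets the hyperplanes of $M_0$ that do not contain it. Then $L\setminus S$ is isomorphic to a connected component of a realization space.
\end{lemma}

\begin{proof}
A point of $L\setminus S$ lies in the span of a flat of $M_0$ exactly when that span contains $L$. So all such points give the same extension $M$ of $M_0$, and no other point gives $M$. Choose $B$ to contain the two given points of $L$, and extend a spanning tree for $M_0$ by one edge. Then $\cR(M)\to\cR(M_0)$ forgets a column $(1,z,0,\dots,0)^\top$. Its fiber over the isolated point is open and closed, and is isomorphic to $L\setminus S$.
\end{proof}

\begin{example}\label{EG:harmonic}
Take the four vertices of a square, together with the four points at infinity of its sides and diagonals. If $\operatorname{char}\kk\neq2$, this configuration is projectively unique, since it is obtained from four points in general position by joins and meets. Let $L$ be the line at infinity. Lemma~\ref{LEM:freepoint} gives a 3-connected matroid $M_9$ on nine elements with $\cR(M_9)\cong\PP^1\setminus\{0,\infty,1,-1\}$.
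\end{example}

\subsection{The rank of a family}

We measure a family of realizations by the group that its cross ratios generate.

\begin{definition}\label{DEFN:rank}
The \emph{unit rank} $\ur(X)$ of a connected variety $X$ is the rank of $\cO(X)^*/\kk^*$. If $X$ is a connected closed subvariety of $\cR(M)$, let $\Phi(X)$ be the set of distinct functions $u_\omega|_X$. Let $\Lambda(X)\subseteq\cO(X)^*/\kk^*$ be the subgroup that they generate, and let $r(X)$ be its rank.
\end{definition}

The group $\Lambda(X)$ is free abelian, because a function with a constant power is constant on the connected variety $X$.

\begin{lemma}\label{LEM:ranks}
We have $2\dim X\le r(X)\le\ur(X)$. Every connected complex variety $X$ satisfies $\ur(X)\le b_1(X)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{THM:presentation}, an irreducible component of $X$ of dimension $m$ carries $m$ algebraically independent cross ratios $u_i$. The $2m$ functions $u_i$ and $1-u_i$ are multiplicatively independent modulo constants. This gives the first inequality, and the second is immediate.

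Over $\CC$, a nonconstant unit is nonconstant on some irreducible curve in $X$. It then has a zero or a pole at a puncture of the normalization of that curve, and so it has nonzero winding number along a small loop. Hence $\cO(X)^*/\CC^*$ injects into $H^1(X,\ZZ)$.
\end{proof}

\begin{lemma}\label{LEM:product}
Every component $X$ of $\cR(M)$ is isomorphic to a product of components $X_i$, of the same kind, of realization spaces of 3-connected matroids. Moreover $\sum_i r(X_i)\le\ur(X)$.
\end{lemma}

\begin{proof}
Every matroid is built from 3-connected minors by direct sums and 2-sums \cite[\S8.3]{Oxley}. For either operation $\cR(M)\cong\cR(M_1)\times\cR(M_2)$; see also \cite{BLWZ,BLZ}. For a 2-sum, the spans of the two sides of a realization meet in a single projective point. So passing to the minors $M_1,M_2$ and gluing along the base point are mutually inverse regular maps. Finally, units pulled back from different factors are independent modulo constants.
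\end{proof}

%======================================================================
\section{Fixed and moving cross ratios}
\label{SEC:moving}

In this section $M$ is 3-connected, and $Z\subseteq\cR(M)$ is an irreducible closed subvariety of positive dimension. Let $K=\kk(Z)$, and let $K_0$ be the subfield killed by all $\kk$-derivations of $K$. Thus $K_0=\kk$ in characteristic zero, and $K_0=K^p$ in characteristic $p$. The generic point of $Z$ is a realization of $M$ over $K$, and we give every minor the induced realization.

\begin{definition}\label{DEFN:moving}
A cross ratio in $\Phi(Z)$ is \emph{fixed} if it lies in $K_0$, and \emph{moving} otherwise. A minor is \emph{fixed} if all its cross ratios are fixed, and \emph{moving} otherwise.
\end{definition}

By Theorem~\ref{THM:presentation}, a minor is fixed exactly when its realization is projectively equivalent to one over $K_0$. The matroid $M$ itself is moving, since $\Phi(Z)$ generates $K$ over $\kk$ and $K\ne K_0$. We apply the Confinement Theorem to the pair of fields $K_0\subset K$, where it reads as follows.

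\begin{theorem}[{\cite[Theorem 3.3]{PvZ}}]\label{THM:confine}
Let $N$ be a fixed 3-connected minor of the moving 3-connected matroid $M$. Then $M$ has a moving 3-connected minor $N'$ such that contracting at most one element $x$ and deleting at most one element $y$ of $N'$ gives a configuration that is projectively equivalent to $N$ after relabelling. If both $x$ and $y$ are removed, then at least one of $N'/x$ and $N'\backslash y$ is 3-connected.
\end{theorem}

We identify $N$ with its copy in $N'$. Only two situations need to be considered.

\begin{lemma}\label{LEM:cases}
Let $N$ be a fixed 3-connected minor with at least four elements. Then $M$ has a moving minor $N'$ such that, up to duality, one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $N'\backslash y=N$.
\item $N'$ is 3-connected and $N'/x\backslash y=N$. Both $N'/x$ and $N'\backslash y$ are fixed, and at least one of them is 3-connected.
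\end{enumerate}
Suppose that (b) holds and $N$ has rank two. Then in suitable coordinates on the plane, $y$ is the only point of $N'$ not defined over $K_0$. The line $\ell$ through $x$ and $y$ is defined over $K_0$, and $y$ lies on no other such line.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{THM:confine}. If two elements are removed and one of $N'/x$ and $N'\backslash y$ is moving, replace $N'$ by that minor. This leaves (a), its dual, and the self-dual situation (b).

In case (b), choose coordinates in which $N'\backslash y$ is defined over $K_0$. The points of $N$ give at least three $K_0$-lines through $x$. Since $N'/x$ is fixed, $\ell$ is also a $K_0$-line. Since $N'$ is moving, $y$ is not a $K_0$-point, so it cannot lie on two $K_0$-lines.
\end{proof}

\begin{prop}\label{PROP:four}
Every fixed cross ratio is a product of two or four moving cross ratios.
\end{prop}

\begin{proof}
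First let $c$ be a fixed cross ratio of a moving five-point minor. By duality we may assume that the minor is $U_{2,5}$ and that $c=[12|34]$. In suitable coordinates the points $1,2,3,4$ are defined over $K_0$, and then the point $5$ is not. So \eqref{EQ:tip} writes $c$ as a product of two moving cross ratios.

In general, apply Lemma~\ref{LEM:cases} to a minor $N\cong U_{2,4}$ with cross ratio $c$. In case (a), $N'$ is a moving five-point minor, and we are done. In case (b), by duality we may assume that $N'/x\cong U_{2,5}$. Write $c=[a_1a_2|a_3a_4]_x$, where $a_1,\dots,a_4$ are the elements of $N$.

The points $a_i$ are not all collinear, because $N'$ is 3-connected. So at most one triple of them is collinear. Since $[a_1a_2|a_3a_4]_x=[a_3a_4|a_1a_2]_x$, we may assume that neither $a_1a_2a_3$ nor $a_1a_2a_4$ is collinear. By \eqref{EQ:tip},
\[
c=[a_1a_2|a_3y]_x\,[a_1a_2|ya_4]_x,
\]
and both factors are fixed. For $i=3,4$, the points $x,a_1,a_2,a_i$ are $K_0$-points in general position. The point $y$ is not a $K_0$-point, and it lies on none of the six lines that they span. Hence $\{x,y,a_1,a_2,a_i\}$ is a moving copy of $U_{3,5}$, and the first paragraph applies to each factor.
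\end{proof}

\begin{example}
In Example~\ref{EG:harmonic}, the line $L$ carries the points $0,\infty,1,-1,t$. The fixed cross ratio $-1$ is the product of the moving cross ratios $t$ and $-1/t$.
\end{example}

%======================================================================
\section{Finiteness of realization spaces}
\label{SEC:finite}

We can now state the main result. In it, the matroid is allowed to range over all matroids.

\begin{theorem}\label{THM:main}
There is an absolute constant $C$ such that the following hold for every algebraically closed field $\kk$ and every $b\ge1$.
\begin{enumerate}[label=(\roman*)]
\item Up to isomorphism, at most $2^{Cb^4}$ varieties of unit rank at most $b$ are irreducible components of realization spaces over $\kk$. Each of them can be defined over an extension of the prime field of degree at most $12^b$.
\item Up to isomorphism, only finitely many varieties of unit rank at most $b$ are connected components of realization spaces over $\kk$.
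\end{enumerate}
\end{theorem}

Together with Lemma~\ref{LEM:ranks}, this gives the topological statement.

\begin{corollary}\label{COR:betti}
For each $b$, only finitely many complex varieties $X$ with $b_1(X)\le b$ are components of realization spaces. In particular, such components have only finitely many homotopy types and fundamental groups, and only finitely many smooth curves of a given Euler characteristic occur.
\end{corollary}

We prepare for the proof with a construction and two lemmas. Let $M$, $Z$ and $K$ be as in Section~\ref{SEC:moving}, and put $r=r(Z)$. Choose units $\gamma_1,\dots,\gamma_r$ on $Z$ that represent a basis of $\Lambda(Z)$. Each moving cross ratio $u$ is a constant times $\prod_i\gamma_i^{m_i(u)}$ for unique integers $m_i(u)$. If $u$ is moving, then so are $1-u$ and $1-1/u$. In new variables $z=(z_1,\dots,z_r)$, set
\[
L_u(z)=\sum_{i=1}^r m_i(u)z_i
\qquad\text{and}\qquad
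f_u=\frac{L_{1-u}}{L_{1-1/u}}.
\]
For each fixed $c\in\Phi(Z)$, choose a factorization as in Proposition~\ref{PROP:four}, and let $f_c$ be the product of the corresponding $f_u$.

\begin{definition}\label{DEFN:model}
Let $U\subseteq\kk^r$ be the open set where $L_u\neq0$ for all moving $u$. The \emph{linear model} of $Z$ is the closed subvariety $Y\subseteq U$ on which the point $(f_{u_\omega|_Z})_{\omega\in\Omega}$ satisfies the equations $\cE_M$. By Theorem~\ref{THM:presentation}, these functions define a morphism $\varphi\colon Y\to\cR(M)$.
\end{definition}

Both $Y$ and $\varphi$ are defined over the prime field. After clearing denominators, the equations of $Y$ have degree at most $12$. By B\'ezout's inequality \cite[Example 12.3.1]{Fulton}, the degrees of the irreducible components of $Y$ therefore sum to at most $12^r$.

\begin{lemma}\label{LEM:model}
There is a point $a\in U(K)$ with $f_u(a)=u$ for all $u\in\Phi(Z)$. Consequently $Y$ has an irreducible component $W$ with $Z\subseteq\overline{\varphi(W)}$. If $Z$ is an irreducible component of $\cR(M)$, then $Z=\overline{\varphi(W)}$.
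\end{lemma}

\begin{proof}
The $\kk$-derivations of $K$ form a vector space over the infinite field $K$. Those that kill a given moving cross ratio form a proper subspace. So there is a derivation $\partial$ that kills no moving cross ratio. Put
\[
a=(\partial\gamma_1/\gamma_1,\dots,\partial\gamma_r/\gamma_r).
\]
For moving $u$ we have $L_u(a)=\partial u/u\ne0$, so $a\in U(K)$. Moreover,
\[
L_{1-u}(a)=\frac{-\partial u}{1-u}
\qquad\text{and}\qquad
L_{1-1/u}(a)=\frac{-\partial u}{u(1-u)}.
\]
Hence $f_u(a)=u$ for moving $u$, and the same follows for fixed cross ratios.

The cross ratios of the generic point of $Z$ satisfy $\cE_M$. So $a$ is a $K$-point of $Y$, and $\varphi(a)$ is the generic point of $Z$. Take for $W$ an irreducible component of $Y$ that contains $a$. The last statement holds because $\overline{\varphi(W)}$ is irreducible.
\end{proof}

\begin{example}
For the curve $\cR(M_9)$, take $(\gamma_1,\gamma_2,\gamma_3)=(t,t-1,t+1)$ and $\partial=d/dt$. Then $f_t=z_2/(z_2-z_1)$ and $f_{-t}=z_3/(z_3-z_1)$. At the point $a=\big(\frac1t,\frac1{t-1},\frac1{t+1}\big)$ these take the values $t$ and $-t$.
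\end{example}

The degree of $W$ is bounded independently of the exponents $m_i(u)$. We now use this to bound the exponents themselves.

\begin{lemma}\label{LEM:exponents}
Suppose that $Z$ is an irreducible component of $\cR(M)$. Put $\rho=2\cdot12^r$ and $D=(2r\rho+1)^r$. The basis $\gamma_1,\dots,\gamma_r$ can be chosen so that the following hold.
\begin{enumerate}[label=(\roman*)]
\item There are moving cross ratios $v_1,\dots,v_r$ and integers $1\le\delta\le D$ and $0\le c_{ij}\le\delta$ such that each $\gamma_i^\delta$ is a constant times $\prod_jv_j^{c_{ij}}$.
\item $|m_i(u)|\le r!\,D$ for all $i$ and all moving $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any basis, and take $W$ from Lemma~\ref{LEM:model}. Let $\widetilde W$ be the normalization of the closure of $W$ in $\PP^r$. Each prime divisor $P$ of $\widetilde W$ has a degree $\deg P\ge1$ with respect to the hyperplane class. For $\gamma\in\Lambda(Z)$, put
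\[
\|\gamma\|=\sum_P|\ord_P(\gamma\circ\varphi)|\,\deg P.
\]
Since $W$ dominates $Z$, a nonconstant $\gamma$ pulls back to a nonconstant function, whose divisor is nonzero. So $\|\cdot\|$ extends to a norm on $\Lambda(Z)\otimes\RR$, and nonzero lattice vectors have norm at least $1$. By comparing volumes of balls, at most $(2T+1)^r$ lattice vectors have norm at most $T$. A moving cross ratio $u$ pulls back to $f_u$, which is a quotient of two linear forms. Hence $\|u\|\le2\deg W\le\rho$.

The moving cross ratios generate $\Lambda(Z)$, by Proposition~\ref{PROP:four}. Choose $v_1,\dots,v_r$ among them so that the sublattice they generate has the largest possible finite index $\delta$. We use the $v_j$ as a basis of $\Lambda(Z)\otimes\RR$. By Cramer's rule and the maximality of $\delta$, every moving cross ratio has coordinates in $[-1,1]$. The index $\delta$ is the number of lattice points with coordinates in $[0,1)$. These points have norm at most $r\rho$, so $\delta\le D$.

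By the Hermite normal form, $\Lambda(Z)$ has a basis $\gamma_1,\dots,\gamma_r$ with coordinates in $[0,1]\cap\frac1\delta\ZZ$. This gives (i). The determinant of this basis is $\pm1/\delta$, so (ii) follows from Cramer's rule.
\end{proof}

Let $\cF_r$ be the set of formal products of at most four quotients of linear forms in $r$ variables, with integer coefficients of absolute value at most $r!\,D$. This set depends only on $r$. Since $r!\,D=2^{O(r^2)}$, we have $|\cF_r|=2^{O(r^3)}$. With the basis of Lemma~\ref{LEM:exponents}, every $f_u$ lies in $\cF_r$. As $u=f_u(a)$, an irreducible component $Z$ satisfies
\begin{equation}\label{EQ:count}
|\Phi(Z)|\le|\cF_r|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
We first treat components of positive dimension of $\cR(M)$, where $M$ is 3-connected.

\smallskip
(i) Let $Z$ be an irreducible component with $r(Z)=r$. Choose the basis as in Lemma~\ref{LEM:exponents}, and then choose $W$ as in Lemma~\ref{LEM:model}. The variety $Y$ is defined over the prime field and has at most $12^r$ irreducible components. So $W$, and hence $Z=\overline{\varphi(W)}$, is defined over an extension of degree at most $12^r$.

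Next we count the possibilities for the closure $\overline W\subseteq\kk^r$. The equations of $Y$ belong to the set $\cP_r$ of polynomials obtained by substituting members of $\cF_r$ into \eqref{EQ:shapes} and clearing denominators. We have $|\cP_r|\le4|\cF_r|^3$.

Put $W_0=\kk^r$. Suppose that $W_j$ is irreducible and strictly contains $\overline W$. Since $W$ is an irreducible component of $Y$, some equation of $Y$ does not vanish on $W_j$. Intersect $W_j$ with the zero set of this equation, and let $W_{j+1}$ be an irreducible component of the intersection that contains $W$. This process reaches $\overline W$ in at most $r$ steps. By B\'ezout's inequality and induction, the varieties that can be reached in $j$ steps using polynomials of $\cP_r$ have total degree at most $(12|\cP_r|)^j$. So there are $2^{O(r^4)}$ possibilities for $\overline W$.

Every cross ratio on $Z$ is a constant times a Laurent monomial in the $\gamma_i$. Hence $(\gamma_1,\dots,\gamma_r)$ embeds $Z$ as a closed subvariety of $(\kk^*)^r$, namely the closure of the image of $W$ under the functions $\gamma_i\circ\varphi$. By Lemma~\ref{LEM:exponents}(i), these functions on $W$ are determined up to constants by $\delta$, the $c_{ij}$, and $f_{v_1},\dots,f_{v_r}\in\cF_r$. The constants do not affect the isomorphism type of the image. There are at most $D(D+1)^{r^2}|\cF_r|^r=2^{O(r^4)}$ choices for these data. So there are $2^{O(r^4)}$ possibilities for $Z$ up to isomorphism.

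\smallskip
(ii) Let $X$ be a connected component with $r(X)\le b$. Each irreducible component $Z$ of $X$ has positive dimension and satisfies $r(Z)\le b$. By \eqref{EQ:count}, $|\Phi(Z)|\le n$ for a number $n$ that depends only on $b$.

Since $X$ is connected, the kernels of the restriction maps $\Lambda(X)\to\Lambda(Z)$ have trivial intersection. The groups $\Lambda(Z)$ are torsion-free, so we can choose irreducible components $Z_1,\dots,Z_s$, with $1\le s\le b$, whose kernels already have trivial intersection. If two cross ratios agree on every $Z_i$, then their quotient is constant on $X$, and hence equal to $1$. Thus $|\Phi(X)|\le n^b$.

Let $T\subseteq\cR(M)$ be the closed subvariety on which $u_\omega=u_{\omega'}$ whenever these two functions agree on $X$. Then $X$ is a connected component of $T$. By Theorem~\ref{THM:presentation}, $T$ is isomorphic to a subvariety of $(\kk^*)^{\Phi(X)}$ cut out by equations of the forms \eqref{EQ:shapes}. There are only finitely many such systems in at most $n^b$ unknowns, and so only finitely many possibilities for $X$.

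\smallskip
Finally, let $M$ be arbitrary. By Lemmas~\ref{LEM:ranks} and~\ref{LEM:product}, a component of unit rank at most $b$ is a point or a product of components of the kind just treated. Their ranks $r_i$ satisfy $r_i\ge2$ and $\sum r_i\le b$. This proves (ii). It also proves (i), since there are at most $2^b$ such sequences $(r_i)$, and $\sum r_i^4\le b^4$ and $\prod12^{r_i}\le12^b$.
\end{proof}

\begin{remark}
Identifying cross ratios that take equal values, as in the proof of (ii), is also the idea behind the lifts of \cite{PvZlift}. Theorem~\ref{THM:main} concerns reduced varieties, and we make no claim about nilpotent structure.
\end{remark}

\subsection{A lower bound}

The count in Theorem~\ref{THM:main}(i) is correct up to the exponent of $b$, already for rational curves.

\begin{prop}\label{PROP:lower}
There is a constant $c>0$ such that, for all large $b$, at least $2^{c\sqrt b}$ non-isomorphic complex curves with $b_1\le b$ are irreducible components of realization spaces of rank three matroids.
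\end{prop}

\begin{proof}
We use von Staudt's construction for addition. Start with the points $(0,0)$ and $(1,1)$ of the affine plane and the horizontal and vertical directions. A step adds the intersection point of two distinct lines spanned by earlier points. Every configuration built in this way is projectively unique.

Two steps give $(1,0)$ and $(0,1)$. From $(\alpha,0)$ and $(\beta,0)$, three more steps give $(\alpha,1)$, the direction of the line from $(0,1)$ to $(\beta,0)$, and $(\alpha+\beta,0)$. Using the binary expansion of an integer $N\ge2$, we obtain a configuration of $O(\log N)$ points that contains the points $0,1,\infty,N$ of the horizontal axis.

Lemma~\ref{LEM:freepoint} now gives a component $\PP^1\setminus S$ with $\{0,1,\infty,N\}\subseteq S$ and $|S|=O((\log N)^2)$. For a suitable $c'>0$, this curve has $b_1\le b$ whenever $N\le2^{c'\sqrt b}$. Since $N$ is a cross ratio of four of the punctures, each curve arises from at most $(b+1)^4$ values of $N$.
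\end{proof}

%======================================================================
\section{Realizability over other fields}
\label{SEC:fields}

A matroid can force the coordinates of its realizations to generate a number field of arbitrarily large degree \cite{BS}. The linear model shows that a 3-connected matroid cannot do this while also moving in a family of small Betti number. Here the family need not be a component.

\begin{corollary}\label{COR:numberfield}
Let $M$ be 3-connected. Suppose that there is a nonconstant morphism $T\to\cR_\CC(M)$ from an irreducible variety $T$ with $b_1(T)\le b$. Then $M$ is realizable over a number field of degree at most $12^b$.
\end{corollary}

\begin{proof}
Let $Z$ be the closure of the image. Then $r(Z)\le\ur(T)\le b$. The linear model $Y$ is defined over $\QQ$, and it is nonempty by Lemma~\ref{LEM:model}. Intersect the union of the conjugates of $W$ with a general rational affine subspace of complementary dimension. This gives a nonempty Galois-stable set of at most $12^b$ points of $Y$. The image under $\varphi$ of any one of them is a realization over a number field of degree at most $12^b$.
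\end{proof}

The bound \eqref{EQ:count} does not depend on the field or on the size of the matroid. This has two further consequences.

\begin{corollary}\label{COR:lift}
Suppose that $M$ is 3-connected, and that $\cR_\kk(M)$ has an irreducible component $Z$ of positive dimension with $\ur(Z)\le b$.
\begin{enumerate}[label=(\roman*)]
\item If the characteristic of $\kk$ exceeds a bound depending only on $b$, then $M$ is realizable over $\CC$.
\item The number of elements of $M$ is bounded in terms of $b$ and the rank of $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{EQ:count}, $|\Phi(Z)|\le n$ for some $n$ depending only on $b$.

(i) In $\cE_M$, identify the cross ratios that agree on $Z$. The result is one of finitely many systems with integer coefficients in at most $n$ unknowns, and it has a solution in $\kk^*$. Any such system with no solution in $\CC^*$ has nonzero solutions in only finitely many characteristics. So in large characteristic the system has a solution in $\CC^*$. Since the characteristic is odd, $M$ has no Fano or dual Fano minor, and Theorem~\ref{THM:presentation} gives a complex realization.

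(ii) A $U_{2,m}$-minor has at least $m-3$ distinct cross ratios, so $M$ has no $U_{2,n+4}$-minor. By Kung's theorem \cite{Kung}, a simple matroid of rank $d+1$ with no $U_{2,q+2}$-minor, where $q\ge2$, has at most $(q^{d+1}-1)/(q-1)$ elements.
\end{proof}

%======================================================================
\section{Realization spaces with small Betti number}
\label{SEC:small}

In this section $\kk=\CC$, so fixed cross ratios are constant. Four points of $\PP^1$ are \emph{harmonic} if they are projectively equivalent to $\{0,\infty,1,-1\}$. They are \emph{equianharmonic} if some projective transformation fixes one of them and permutes the other three cyclically. Any other four points have six distinct cross ratios.

\begin{theorem}\label{THM:small}
A complex variety $X$ with $b_1(X)\le3$ is a component of a realization space if and only if it is a point or is isomorphic to $\PP^1\setminus S$, where $S$ consists of three points, four harmonic points, or four equianharmonic points.
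\end{theorem}

Examples~\ref{EG:basic} and~\ref{EG:harmonic} give the first two curves. The third comes from a matroid of rank four.

\begin{example}\label{EG:equi}
Write $\CC^4=V\oplus V'$. Here $V$ is spanned by $\varepsilon_1,\varepsilon_2,\varepsilon_3$ and $V'$ by $w_1,w_2,w_3$, subject only to $\sum\varepsilon_i=\sum w_i=0$. Take indices modulo $3$, and put $q_j=\zeta^j$ for a primitive cube root of unity $\zeta$. Let $M_0$ be the matroid of the ten vectors
\[
\varepsilon_1,\ \varepsilon_2,\ \varepsilon_3,\qquad q=\sum_jq_j\varepsilon_j,\qquad v_{ij}=w_i+q_j\varepsilon_i\quad(j=i\text{ or }j=i-1).
\]
The first four form an equianharmonic set $S$ on the line $L=\PP(V)$.

Consider a hyperplane of $M_0$ that does not contain $L$. If it contains both $v_{ii}$ and $v_{i,i-1}$, then it contains $\varepsilon_i$. So either it contains a point of $S$, or it is spanned by some $v_{1j_1},v_{2j_2},v_{3j_3}$. These three vectors span a hyperplane that meets $L$ in their sum $\sum_i q_{j_i}\varepsilon_i$. For six of the eight choices, exactly two of the $j_i$ are equal, and the sum is a multiple of some $\varepsilon_l$. The other two choices give $q$ and $\zeta^{-1}q$. Thus every such hyperplane meets $L$ in $S$.

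Now take any realization of $M_0$, and let $V$ be the span of its first four vectors. Scale the vectors so that $\sum\varepsilon_i=0$, $v_{ii}-v_{i,i-1}\in\CC\varepsilon_i$ and $\sum v_{ii}\in V$. We can then write $v_{ij}=w_i+q_{ij}\varepsilon_i$ with $\sum w_i=0$. The six coplanarities with the $\varepsilon_l$ say that $q_{ij}$ depends only on $j$; call it $q_j$. The remaining two say that $\sum q_j\varepsilon_j$ and $\sum q_{j-1}\varepsilon_j$ both span the fourth point of $L$. So this point is one of the two eigenlines of the cyclic shift on $V$. Adding a constant to the $q_j$, or scaling them, does not change the equivalence class. Hence $\cR(M_0)$ has at most two points, and Lemma~\ref{LEM:freepoint} shows that $L\setminus S$ is a component of a realization space.
\end{example}

For the converse we need two lemmas.

\begin{lemma}\label{LEM:curve}
Let $X$ be a component of positive dimension with $b_1(X)\le3$. Then $X\cong\PP^1\setminus S$ with $|S|=3$ or $4$, and $X$ is an irreducible component of $\cR(M)$ for some 3-connected $M$. Unless $S$ is harmonic, every moving cross ratio has degree one on $\PP^1$.
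\end{lemma}

\begin{proof}
By Lemmas~\ref{LEM:ranks} and~\ref{LEM:product}, we may assume that $M$ is 3-connected, and $X$ is a curve. Topologically, $X$ is obtained from its normalization $\widetilde X$ by identifying finitely many points. So $b_1(\widetilde X)\le b_1(X)$, with strict inequality if $\widetilde X$ is connected and some points are identified. Every connected component of $\widetilde X$ carries a nonconstant cross ratio, and so has at least three punctures. It follows that $\widetilde X=\PP^1\setminus S$ with $|S|=3$ or $4$.

Let $u$ be a moving cross ratio of degree $e$. By the Riemann--Hurwitz formula, the set $u^{-1}\{0,1,\infty\}\subseteq S$ has at least $e+2$ points, with equality only if it contains all ramification points. So $e\le2$. If $e=2$, then $S$ consists of the two ramification points and one fiber, and so it is harmonic.

In either case $u$ is unramified on $\widetilde X$, and hence so is the map $\widetilde X\to X$. This map is also injective: for $e=1$ because $u$ is injective, and for $e=2$ because $b_1(\widetilde X)=3$. Being finite, it is an isomorphism.
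\end{proof}

\begin{lemma}\label{LEM:five}
In Lemma~\ref{LEM:curve}, suppose that $|S|=4$ and that $S$ is not harmonic. Let $t$ be a coordinate on $\PP^1$. Then every five-point minor of $M$ is, up to duality and relabelling, projectively equivalent to $S\cup\{t\}$. Every fixed cross ratio is a cross ratio of $S$.
\end{lemma}

\begin{proof}
\emph{Moving five-point minors.} After dualizing, write the points as $0,1,\infty,u,v$ with $u$ moving. Suppose that $v$ is also moving. Then $u$ and $v$ have degree one, and the three cross ratios
\[
\frac uv,\qquad\frac{1-u}{1-v},\qquad\frac{1-1/u}{1-1/v}
\]
have degree at most one. The first forces $u$ and $v$ to have the same zero or the same pole. The other two give the corresponding statements for the values $1,\infty$ and for the values $0,1$. So $u^{-1}(w)=v^{-1}(w)$ for at least two values $w\in\{0,1,\infty\}$, and one of the three quotients is constant.

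After relabelling and changing coordinates, we may therefore assume that $v$ is constant. The M\"obius map $u$ avoids $0,1,\infty,v$ on $X$, so it maps $S$ onto these four points. The configuration is thus the image of $S\cup\{t\}$ under $u$.

\emph{There is no fixed five-point minor.} Suppose that $N$ is one, and apply Lemma~\ref{LEM:cases}. In case (b) we may assume by duality that $N\cong U_{2,5}$. In all cases $y$ traces a curve $\Gamma$, while the other points of $N'$ are constant. We will find five points of $\Gamma$ that $y$ must avoid on $X$. This contradicts $|S|=4$, since $y$ extends to a surjection $\PP^1\to\Gamma$.

We use the following fact: four non-collinear points off a line $\ell$ span lines that meet $\ell$ in at least four points. This is clear if three of them are collinear. Otherwise it holds because the diagonal points of a complex quadrangle are not collinear.

In case (a) with $N\cong U_{2,5}$, the point $y$ avoids the five points of $N$.

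In case (a) with $N\cong U_{3,5}$, let $a_1,\dots,a_5$ be the points of $N$. Suppose first that $\Gamma$ has degree $e\ge2$. Projecting $y$ from $a_i$ gives a moving cross ratio, which has degree one. So $\Gamma$ has multiplicity $e-1$ at each $a_i$. Intersecting with the line $a_1a_2$ gives $2(e-1)\le e$. Thus $\Gamma$ is a conic through the five points $a_i$, all of which $y$ avoids.

Suppose next that $\Gamma$ is a line. Then $y$ avoids its intersections with all lines $a_ia_j\ne\Gamma$. If $\Gamma$ contains no $a_i$, then each of its points lies on at most two of these ten lines, which gives at least five points. If $\Gamma$ contains exactly one $a_i$, then the fact above gives four further points. If it contains two, then the other three points span lines that meet $\Gamma$ in three further points.

In case (b), $\Gamma$ is the line $\ell$ through $x$. It contains at most one of the five points of $N$. The points of $N$ off $\ell$ are not all collinear, since otherwise $N'$ would be covered by two lines and would have a 2-separation. So four of them span lines that meet $\ell$ in at least four points. None of these is $x$, because $N'/x\backslash y\cong U_{2,5}$. Together with $x$, this gives five points that $y$ avoids.

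\emph{Fixed cross ratios.} Apply Lemma~\ref{LEM:cases} to a fixed minor $U_{2,4}$. Case (b) would give a fixed five-point minor. So case (a) holds, and the cross ratio is a fixed cross ratio of $S\cup\{t\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:small}]
By the examples and Lemma~\ref{LEM:curve}, it remains to exclude an irreducible component $X=\PP^1\setminus S$ of $\cR(M)$, where $M$ is 3-connected and $S=\{0,1,\infty,\lambda\}$ is neither harmonic nor equianharmonic. We show that $\lambda$ can be deformed.

Let $\Psi$ be the set of the $30$ cross ratios on $\cR(U_{2,5})$, with coordinates $(\mu,t)$ as in Example~\ref{EG:basic}. They remain distinct when we set $\mu=\lambda$. Indeed, $24$ of them become the M\"obius maps that send three points of $S$ to $0,1,\infty$, and the rest become the six cross ratios of $S$. By Lemmas~\ref{LEM:curve} and~\ref{LEM:five}, every $u\in\Phi(X)$ is the specialization of a unique $\widetilde u\in\Psi$.

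The set $\Psi$ is closed under $u\mapsto1/u$ and $u\mapsto1-u$. By uniqueness, the functions $\widetilde u$ therefore satisfy the equations of $\cE_M$ of the first three forms in \eqref{EQ:shapes}. An equation of the fourth form holds for every realization of some five-point minor. By Lemma~\ref{LEM:five}, that minor is $S\cup\{t\}$ up to duality, and the lifts of its cross ratios are the corresponding cross ratios of $(0,1,\infty,\mu,t)$. So this equation holds as well. By Theorem~\ref{THM:presentation}, we obtain a morphism $\cR(U_{2,5})\to\cR(M)$ whose image contains $X$.

If all the $\widetilde u$ came from the same four of the five points, then $X$ would be a point or $\PP^1\setminus\{0,1,\infty\}$. So two different quadruples occur. They share three points, and hence their cross ratios are algebraically independent. The image of the morphism is therefore irreducible of dimension two, which contradicts the fact that $X$ is an irreducible component.
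\end{proof}

\appendix

\section{Notation}
\label{AP:notation}

\begin{center}
\begin{tabular}{|ll|}
\hline
Symbol & Meaning\\
\hline
$\cR(M)$ & realization space of $M$, Definition~\ref{DEFN:R}\\
$u_\omega$, $[e_1e_2|e_3e_4]_J$ & cross ratio, Definition~\ref{DEFN:cr}\\
$\cE_M$ & equations among cross ratios, Theorem~\ref{THM:presentation}\\
$\Phi(X)$ & distinct cross ratios on $X$, Definition~\ref{DEFN:rank}\\
$\Lambda(X)$, $r(X)$ & group they generate modulo constants, and its rank\\
$\ur(X)$ & rank of $\cO(X)^*/\kk^*$\\
$K$, $K_0$ & function field of $Z$, and the subfield killed by derivations\\
$L_u$, $f_u$ & linear form and rational function attached to $u$\\
$Y$, $\varphi$ & linear model and its map to $\cR(M)$, Definition~\ref{DEFN:model}\\
$W$ & irreducible component of $Y$ from Lemma~\ref{LEM:model}\\
$\cF_r$ & finite set containing the functions $f_u$\\
\hline
\end{tabular}
\end{center}

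\end{document}
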